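\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\GA}{\mathfrak A}
\newcommand{\GW}{\mathfrak W}
\newcommand{\SN}{\mathsf N}
\newcommand{\BS}{\mathbf S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Widom's formula]{Wiener--Hopf operators in higher dimensions:\\ a short proof of Widom's formula\\ for Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wiener--Hopf operators, discontinuous symbols, trace asymptotics, coherent states}
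\subjclass[2020]{Primary 47G30; Secondary 35S05, 47B10, 47B35}

\begin{abstract}
We give a short, self-contained proof of the two-term trace formula for
Wiener--Hopf operators with discontinuous symbols, which H.~Widom conjectured and
A.~V.~Sobolev established for piece-wise smooth domains. The proof consists of an
explicit expansion in rank-one operators followed by dominated convergence.
It applies to all Lipschitz domains.
\end{abstract}

\maketitle

\section{Introduction}

For a pseudo-differential operator with a smooth symbol, quasi-classical trace
expansions run in powers of the large parameter. If the symbol jumps both in
position and in momentum, then the second term acquires a logarithm, and the usual
symbolic calculus does not find it. This article gives an elementary derivation of
that term.

For a symbol $a=a(x,\xi)$, $x,\xi\in\R^d$, and a parameter $\al>0$ put
\[
(\op_\al(a)u)(x)=\Bigl(\frac{\al}{2\pi}\Bigr)^d\iint e^{i\al(x-y)\cdot\xi}a(x,\xi)u(y)\,dy\,d\xi .
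\]
Given domains $\La,\Om\subset\R^d$, let $P_{\Om,\al}=\op_\al(\chi_\Om)$ and
\begin{align*}
T_\al(a)=T_\al(a;\La,\Om)&=\chi_\La P_{\Om,\al}\op_\al(a)P_{\Om,\al}\chi_\La,\\
S_\al(a)=S_\al(a;\La,\Om)&=\chi_\La P_{\Om,\al}\re\op_\al(a)\,P_{\Om,\al}\chi_\La .
\end{align*}
H.~Widom \cite{W82} conjectured that for bounded domains and suitable $g$ with $g(0)=0$,
\begin{equation}\label{widom}
\tr g(T_\al)=\al^d\,\GW_0+\al^{d-1}\log\al\ \GW_1+o(\al^{d-1}\log\al),\qquad \al\to\infty,
\end{equation}
with coefficients that we recall in Section~\ref{results}. The formula governs the
entanglement entropy of free fermions, see \cite{GK}, \cite{LSS}. For $d=1$ it goes back to
\cite{LW} and \cite{W82}. In higher dimensions it was obtained in \cite{W90} when one domain is
a half-space, and in \cite{HLS} for quadratic $g$. A.~V.~Sobolev proved it for smooth
domains in the memoir \cite{S13}. In \cite{S15} he extended it to piece-wise $C^1$ domains
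$\La$ and piece-wise $C^3$ domains $\Om$, using the local asymptotics of \cite{S13} on the smooth
pieces and the bounds of \cite{S14} near the edges.

Recently S.~Fournais, M.~D.~Larsen, R.~Seiringer and J.~P.~Solovej obtained the formula for
sets of finite perimeter, with symbols depending on $\xi$ only; see \cite{L} and the account in
\cite[Sect.~1.5]{KL}. We have not had access to their proof. We therefore make no comparison with
their method, and claim no priority for relaxing the smoothness of the boundaries when
$a=a(\xi)$. A version for spectral projections of Schr\"odinger operators is proved in \cite{MZ}
by means of a microlocal normal form.

Our aim is a short proof of all the main theorems of \cite{S15} which uses no result of
\cite{S13}, \cite{S14}, \cite{S15} and no earlier case of \eqref{widom}. By the resolvent identity,
the second term comes from a trace $\tr(HF)$, where $H=(1-\chi_\La)P_{\Om,\al}\chi_\La$ and $F$ is
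bounded. We cut off the kernel of $P_{\Om,\al}$ at distance $r$ from the diagonal and differentiate
in $r$. The divergence theorem then turns $H$ into an integral of rank-one operators, made of wave
packets of width $r$ located near $\p\La$ in position and on $\p\Om$ in momentum
(Lemma~\ref{rankone}). Thus $\tr(HF)$ is an average of single matrix elements of $F$. With
$r=\al^{-\theta}$, $0<\theta<1$, the measure $dr/r$ supplies the factor $\log\al$. On the scale of
one packet both domains tend to half-spaces, and the symbol tends to a constant.

Strong convergence is enough to pass to the limit in a matrix element. For this reason we need no
trace norm estimate for replacing a domain by a half-space, and no separate argument for edges or for
points where the two normals are orthogonal. The smoothness of the boundaries is never used.

Several ideas are borrowed. Reducing to half-spaces, and obtaining the logarithm as a sum of equal
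contributions from all scales, are ideas of \cite{S13}, \cite{S14}. The trace norm bounds of
Section~\ref{aux} have counterparts there, and are proved afresh. The Mellin diagonalization of
the half-line model comes from \cite{LW}, \cite{W82}. Almost analytic extensions were applied to
this problem in \cite{S17}. Our expansion of $H$ combines coherent states \cite{B} with the
integration over scales familiar from Calder\'on's reproducing formula \cite{C}. This expansion,
and its use to reduce \eqref{widom} to strong convergence, are the contribution of the present article.

\section{Main results}\label{results}

Throughout, $d\ge2$.

\begin{defn}
An open set in $\R^d$ is a \emph{Lipschitz domain} if near each boundary point it coincides, in
suitable Cartesian coordinates, with the set $\{x_d>\Phi(x_1,\dots,x_{d-1})\}$ for a Lipschitz
function $\Phi$.
\end{defn}

We denote by $n=n(x)$ and $m=m(\xi)$ the exterior unit normals to $\p\La$ and $\p\Om$. They
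exist almost everywhere. The coefficients in \eqref{widom} are built from
\begin{gather*}
\GW_0(b)=\frac1{(2\pi)^d}\int_\La\int_\Om b(x,\xi)\,d\xi\,dx,\\
\GW_1(b)=\frac1{(2\pi)^{d-1}}\int_{\p\La}\int_{\p\Om}b(x,\xi)\,|n(x)\cdot m(\xi)|\,dS_\xi\,dS_x,\\
\GA(g;s)=\frac1{(2\pi)^2}\int_0^1\frac{g(st)-tg(s)}{t(1-t)}\,dt .
\end{gather*}
As in \cite{S15}, the symbol $a$ is assumed to satisfy
\begin{equation}\label{symbol}
\SN(a):=\max_{0\le j,k\le d+2}\|\nabla_x^j\nabla_\xi^k a\|_{L^\infty}<\infty,
\end{equation}
with derivatives in the sense of distributions.

\begin{thm}\label{analytic}
Let $\La,\Om$ be bounded Lipschitz domains, and let $a$ satisfy \eqref{symbol}. Let $g$, $g(0)=0$,
be analytic in a disk $|z|<R$ with $R>C_0\SN(a)$, where $C_0$ is a constant depending only on $d$
and $\Om$. Then, as $\al\to\infty$,
\[
\tr g(T_\al(a))=\al^d\,\GW_0(g(a))+\al^{d-1}\log\al\ \GW_1(\GA(g;a))+o(\al^{d-1}\log\al).
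\]
\end{thm}

In the self-adjoint case analyticity is not needed.

\begin{thm}\label{smooth}
Let $\La,\Om,a$ be as in Theorem~\ref{analytic}, and let $g\in C^\infty(\R)$, $g(0)=0$. Then, as
$\al\to\infty$,
\[
\tr g(S_\al(a))=\al^d\,\GW_0(g(\re a))+\al^{d-1}\log\al\ \GW_1(\GA(g;\re a))+o(\al^{d-1}\log\al).
\]
\end{thm}

The last theorem isolates the second term and admits unbounded $\La$.

\begin{thm}\label{regular}
Let $\La,\Om$ be Lipschitz domains such that $\Om$ is bounded and either $\La$ or
$\R^d\setminus\La$ is bounded. Let $a$ and $g$ be as in Theorem~\ref{analytic}. Then the
operator in square brackets below is trace class, and
\[
\lim_{\al\to\infty}\frac{\tr\bigl[g(T_\al(a;\La,\Om))-\chi_\La\, g(T_\al(a;\R^d,\Om))\chi_\La\bigr]}
{\al^{d-1}\log\al}=\GW_1(\GA(g;a)).
\]
For $g$ as in Theorem~\ref{smooth} the same holds for $S_\al$, with $\re a$ on the right-hand side.
\end{thm}

These statements contain Theorems 2.2--2.5 of \cite{S15}. There the domains are also required to be
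piece-wise smooth, and unbounded $\La$ is treated for polynomial $g$ only.

\section{Auxiliary results}\label{aux}

\subsection{Notation. Smooth symbols}
From now on $\La,\Om$ are as in Theorem~\ref{regular}, and $\al\ge2$. We write $D=-i\nabla$ and
\[
P=P_{\Om,\al}=\chi_\Om(D/\al),\qquad Q=\chi_\La,\qquad P^\perp=I-P,\qquad Q^\perp=I-Q,\qquad H=Q^\perp PQ .
\]
The trace norm is $\|\cdot\|_1$, and $X\sim Y$ means that $\|X-Y\|_1\le C\al^{d-1}$. Constants never
depend on $\al$. The scalar product $(\cdot,\cdot)$ is linear in the first argument, and
$|f\rangle\langle g|$ is the operator with kernel $f(x)\overline{g(x')}$. Integrals of operators are
weak integrals. We fix a ball containing $\La$ or $\R^d\setminus\La$, and let $E$ stand for any of its
translates.

We use three standard facts about a Lipschitz domain with compact boundary, stated here for $\La$
(see \cite{EG}). The first is the divergence theorem. The second is that for $0<r\le1$
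\begin{equation}\label{cover}
\{x:\dist(x,\p\La)\le r\}\ \text{ is covered by $Cr^{1-d}$ cubes of side $r$},
\end{equation}
so that this set has volume at most $Cr$. The third follows from Rademacher's theorem: for almost
every $y\in\p\La$,
\begin{equation}\label{tangent}
\lim_{r\to0}\chi_\La(y+rx)=\chi_{(-\infty,0)}(n(y)\cdot x)\qquad\text{whenever } n(y)\cdot x\ne0 .
\end{equation}
Let $V_l=e^{il\cdot D/\al}$ be the shift $u(x)\mapsto u(x+l/\al)$.

\begin{lem}\label{shift}
For all $k,l\in\R^d$ we have $\|P\chi_E\|_1\le C\al^d$ and
\[
\|[e^{ik\cdot x},P]\chi_E\|_1\le C\al^{d-1}(1+|k|),\qquad
\|[V_l,Q]P\|_1\le C\al^{d-1}(1+|l|).
\]
\end{lem}

\begin{proof}
The kernel $e^{ix\cdot\xi}$ on $[0,1]^d\times[0,1]^d$ defines a trace class operator, since its Taylor
series is a sum of rank-one operators with summable norms. Shifting and rescaling, we see that
\[
\|f_1(x)f_2(D)\|_1\le CJ_1J_2
\]
if $|f_1|,|f_2|\le1$, the function $f_1$ is supported on $J_1$ cubes of side $\ell$, and $f_2$ is
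supported on $J_2$ cubes of side $1/\ell$. The same is true for $f_2(D)f_1(x)$. With $\ell=1$ this
gives the first bound. Next,
\begin{align*}
[e^{ik\cdot x},P]\chi_E&=\bigl(\chi_\Om((D-k)/\al)-\chi_\Om(D/\al)\bigr)\chi_E\,e^{ik\cdot x},\\
[V_l,Q]P&=\bigl(\chi_\La(x+l/\al)-\chi_\La(x)\bigr)PV_l .
\end{align*}
For $|k|,|l|\le1$ the other two bounds follow from \eqref{cover} with $r=1/\al$, on taking $\ell=1$
and $\ell=1/\al$ respectively. For longer vectors split $k$ or $l$ into equal steps of length at most
one and use the Leibniz rule, noting that $e^{ik\cdot x}$ commutes with $\chi_E$ and $V_l$ commutes with $P$.
\end{proof}

Multiplying $a$ by a function $\psi(\xi)\in C_0^\infty$ equal to $1$ on $\overline\Om$ changes neither
$T_\al$, $S_\al$ nor the coefficients. So we may assume that $a$ belongs to the class $\BS$ of symbols
that satisfy \eqref{symbol} and vanish for $\xi$ outside a fixed ball. For $b\in\BS$, Fourier
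inversion in $\xi$ and integration by parts give
\begin{equation}\label{fourier}
\begin{gathered}
b(x,\xi)=\int b_l(x)e^{il\cdot\xi}\,dl,\qquad \op_\al(b)=\int b_l(x)V_l\,dl,\\
\|b_l\|_{W^{d+2,\infty}}\le C\,\SN(b)(1+|l|)^{-d-2}.
\end{gathered}
\end{equation}
In particular, $\|\op_\al(b)\|\le\int\|b_l\|_{L^\infty}dl\le C\SN(b)$.

\begin{lem}\label{calculus}
Let $b,c\in\BS$, and let $B$ be $\op_\al(b)$ or its adjoint. Then
\begin{gather}
\begin{gathered}
\|\op_\al(b)^*-\op_\al(\bar b)\|\le C\al^{-1}\SN(b),\\
\|\op_\al(b)\op_\al(c)-\op_\al(bc)\|\le C\al^{-1}\SN(b)\SN(c),
\end{gathered}\label{product}\\
\|[B,Q]P\|_1+\|[B,P]\chi_E\|_1\le C\al^{d-1}\SN(b).\label{comm}
\end{gather}
\end{lem}

\begin{proof}
We have
\[
(b_lV_l)^*=\overline{b_l(x-l/\al)}\,V_{-l},\qquad b_lV_l\,c_{l'}V_{l'}=b_l(x)c_{l'}(x+l/\al)V_{l+l'}.
\]
Deleting the shift $l/\al$ from the arguments costs $|l|/\al$ times a Lipschitz constant. Integrating
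with the help of \eqref{fourier}, we get \eqref{product}.

By the same formulas it suffices to prove \eqref{comm} for $B=u(x)V_l$ with
$\|u\|_{W^{d+2,\infty}}\le1$, and with $C\al^{d-1}(1+|l|)$ on the right-hand side. The operator
$[B,Q]P=u[V_l,Q]P$ is covered by Lemma~\ref{shift}. Further, $[B,P]\chi_E=[u,P]\chi_{E'}V_l$ with
$E'=E-l/\al$. Let $\zeta$ be a translate of a fixed $C_0^\infty$ function, with $\zeta=1$ on $E'$. Then
\[
[u,P]\chi_{E'}=[\zeta u,P]\chi_{E'}-u[\zeta,P]\chi_{E'} .
\]
The Fourier transforms of $\zeta u$ and $\zeta$ are bounded by $C(1+|k|)^{-d-2}$. Hence both terms
have trace norm at most $C\al^{d-1}$ by Lemma~\ref{shift}.
\end{proof}

\subsection{An expansion in rank-one operators}
Fix a real function $\gamma\in C_0^\infty(\{|x|<1\})$ with $\|\gamma\|_{L^2}=1$, and write
$\p_m\gamma=m\cdot\nabla\gamma$. Define $\kappa\in C_0^\infty(\R^d)$ by
\[
\kappa(x-x')=\int\gamma(x-y)\gamma(x'-y)\,dy .
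\]
It is real and even, $\kappa(0)=1$, and
\begin{equation}\label{kappa}
(\p_m\kappa)(x-x')=\int(\p_m\gamma)(x-y)\gamma(x'-y)\,dy .
\end{equation}
For $y,\eta\in\R^d$ and $r>0$ introduce the unitary operator $U=U_{y,\eta,r}$,
\[
(Uf)(x)=r^{-d/2}e^{i\al\eta\cdot x}f\bigl((x-y)/r\bigr).
\]
The whole proof rests on the following formula.

\begin{lem}\label{rankone}
With $U=U_{y,\eta,r}$ and $m=m(\eta)$,
\begin{equation}\label{expansion}
H\sim\frac{i\al^{d-1}}{(2\pi)^d}\int_{1/\al}^1\int_{\p\Om}\int_{\R^d}
Q^\perp|U\p_m\gamma\rangle\langle U\gamma|Q\ dy\,dS_\eta\,\frac{dr}{r^2}.
\end{equation}
The integrand is bounded in trace norm and vanishes unless $\dist(y,\p\La)<r$. Consequently
$\|H\|_1\le C\al^{d-1}\log\al$.
\end{lem}

\begin{proof}
The operator $Q^\perp|U\p_m\gamma\rangle\langle U\gamma|Q$ has trace norm at most
$\|\nabla\gamma\|_{L^2}$. It vanishes unless the ball $\{|x-y|<r\}$ meets both $\La$ and its complement.
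By \eqref{cover} such points $y$ fill a volume at most $Cr$. So the right-hand side of
\eqref{expansion} converges in trace norm and is bounded by $C\al^{d-1}\log\al$.

Put $w=x-x'$. The kernel of $P$ is $K(w)=(\al/2\pi)^d\int_\Om e^{i\al\eta\cdot w}d\eta$. Let $P^{(r)}$ be
the self-adjoint operator with kernel $K(w)\kappa(w/r)$. By the divergence theorem,
\[
wK(w)=-\frac{i\al^{d-1}}{(2\pi)^d}\int_{\p\Om}m(\eta)e^{i\al\eta\cdot w}\,dS_\eta ,
\]
and therefore
\[
\frac{\p}{\p r}\bigl[K(w)\kappa(w/r)\bigr]
=\frac{i\al^{d-1}}{(2\pi)^dr^2}\int_{\p\Om}e^{i\al\eta\cdot w}(\p_m\kappa)(w/r)\,dS_\eta .
\]
By \eqref{kappa}, the last integrand is the kernel of $\int|U\p_m\gamma\rangle\langle U\gamma|\,dy$.
Thus the right-hand side of \eqref{expansion} is exactly $Q^\perp(P^{(1)}-P^{(1/\al)})Q$.

It remains to treat the two end points. The definition of $\kappa$ gives
\[
P^{(r)}=\Bigl(\frac\al{2\pi}\Bigr)^d\int_\Om\int_{\R^d}|U\gamma\rangle\langle U\gamma|\,dy\,d\eta .
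\]
Arguing as in the first paragraph, we get $\|Q^\perp P^{(r)}Q\|_1\le C\al^dr$, so that
$Q^\perp P^{(1/\al)}Q\sim0$. Finally, write $\kappa(w)=\int\hat\kappa(k)e^{ik\cdot w}dk$. Since
$\int\hat\kappa\,dk=\kappa(0)=1$,
\[
P^{(1)}-P=\int\hat\kappa(k)\,[e^{ik\cdot x},P]e^{-ik\cdot x}\,dk .
\]
By Lemma~\ref{shift} we have $(P^{(1)}-P)\chi_E\sim0$, and so also $\chi_E(P^{(1)}-P)\sim0$. One of the
sets $\La$, $\R^d\setminus\La$ lies in a ball $E$, and hence $Q^\perp P^{(1)}Q\sim H$.
\end{proof}

\subsection{Half-spaces}
For unit vectors $n,m$ let
\[
Q_n=\chi_{(-\infty,0)}(n\cdot x),\qquad P_m=\chi_{(-\infty,0)}(m\cdot D),\qquad W=Q_nP_mQ_n,
\]
and let $\gamma_v=\gamma(\,\cdot-v)$ for $v\in\R^d$.

\begin{lem}\label{model}
Let $h\in C[0,1]$ and $G=h(W)Q_nP_mQ_n^\perp$. Then $\Theta(v)=i(G\p_m\gamma_v,\gamma_v)$ depends only on
$n\cdot v$, and
\begin{equation}\label{modelint}
\int_\R\Theta(tn)\,dt=\frac{|n\cdot m|}{2\pi}\int_0^1h(t)\,dt .
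\end{equation}
\end{lem}

\begin{proof}
The first claim holds because $G$ commutes with shifts orthogonal to $n$. Put $c=n\cdot m$. If $c=0$,
then $P_m$ and $Q_n$ commute, and $G=0$. Complex conjugation turns \eqref{modelint} for $(m,h)$ into
\eqref{modelint} for $(-m,\bar h)$. So we may assume that $c>0$.

Write $x=\hat x+um$ with $\hat x\perp n$, so that $dx=c\,d\hat x\,du$. Both projections act in the
variable $u$ alone: $Q_n$ is the restriction to $u<0$, and $P_m$ has the kernel
$\frac12\delta(u-u')+\mathrm{p.v.}\,\frac1{2\pi i(u-u')}$. After reflecting the negative half-line,
$W$ and $Q_nP_mQ_n^\perp$ become the operators on $L^2(0,\infty)$ with kernels
\[
\frac12\delta(u-u')+\mathrm{p.v.}\,\frac{i}{2\pi(u-u')}\qquad\text{and}\qquad\frac{i}{2\pi(u+u')} .
\]
Being homogeneous of degree $-1$, they are diagonalized by the Mellin transform, that is, by expansion
in the functions $u^{-1/2+i\lambda}$, $\lambda\in\R$. Euler's integrals
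\[
\mathrm{p.v.}\int_0^\infty\frac{u^{-1/2+i\lambda}}{1-u}\,du=-i\pi\tanh\pi\lambda,\qquad
\int_0^\infty\frac{u^{-1/2+i\lambda}}{1+u}\,du=\frac\pi{\cosh\pi\lambda}
\]
show that the multipliers are $\tau(\lambda)=\frac12(1+\tanh\pi\lambda)$ and $i/(2\cosh\pi\lambda)$
respectively. Hence $G$ has the kernel
\[
G(u,u')=\frac i{4\pi}\int_\R\frac{h(\tau(\lambda))}{\cosh\pi\lambda}\,
u^{-1/2+i\lambda}(u')^{-1/2-i\lambda}\,d\lambda,\qquad u,u'>0,
\]
which is bounded by $C(uu')^{-1/2}$. In terms of this kernel,
\[
\Theta(tm)=ic\iiint G(u,u')\,(\p_m\gamma)(\hat x+u'm-tm)\,\gamma(\hat x-um-tm)\,du\,du'\,d\hat x .
\]
We integrate in $t$ and substitute $y=tm-\hat x$, $dy=c\,d\hat x\,dt$. The integral converges absolutely,
since the integrand vanishes for $u+u'>2$. By \eqref{kappa},
\[
\int_\R\Theta(tn)\,dt=c\int_\R\Theta(tm)\,dt
=ic\int_0^\infty\!\!\int_0^\infty G(u,u')\,(\p_m\kappa)\bigl((u+u')m\bigr)\,du\,du' .
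\]
Put $u=\rho q$, $u'=\rho(1-q)$. The Jacobian $\rho$ cancels against the homogeneity of $G$, and
$\int_0^\infty(\p_m\kappa)(\rho m)\,d\rho=-\kappa(0)=-1$. Using the beta integral
$\int_0^1q^{-1/2+i\lambda}(1-q)^{-1/2-i\lambda}dq=\pi/\cosh\pi\lambda$, we are left with
\[
-ic\int_0^1G(q,1-q)\,dq=\frac c4\int_\R\frac{h(\tau(\lambda))}{\cosh^2\pi\lambda}\,d\lambda
=\frac c{2\pi}\int_0^1h(\tau)\,d\tau .\qedhere
\]
\end{proof}

We also need to integrate over a shrinking neighbourhood of $\p\La$.

\begin{lem}\label{collar}
Let $r_j\to0$, and let $f_j$ be uniformly bounded continuous functions on $\R^d$ such that $f_j(x)=0$
unless $\dist(x,\p\La)<r_j$. Suppose that for almost every $y\in\p\La$ we have
$f_j(y+r_jv)\to f(y,n(y)\cdot v)$ for all $v\in\R^d$. Then
\[
\frac1{r_j}\int f_j(x)\,dx\to\int_{\p\La}\int_\R f(y,t)\,dt\,dS_y .
\]
\end{lem}

\begin{proof}
By a partition of unity it suffices to consider $\phi f_j$, where $\phi$ is continuous and compactly
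supported in a neighbourhood in which $\La=\{x_d>\Phi\}$. Let $e$ be the unit vector of the $x_d$-axis.
Substitute $x=y+r_jte$ with $y$ on the graph of $\Phi$, so that $dx=r_j|n(y)\cdot e|\,dt\,dS_y$.
For large $j$ the integrand vanishes unless $|t|\le C$, because $\Phi$ is Lipschitz. By dominated
convergence the limit is
\[
\int_{\p\La}\phi(y)\int_\R f(y,t\,n\cdot e)\,|n\cdot e|\,dt\,dS_y=\int_{\p\La}\phi(y)\int_\R f(y,t)\,dt\,dS_y .\qedhere
\]
\end{proof}

\section{Proof of the main theorems}

\subsection{An intermediate asymptotic formula}
In this section $Q_n$, $P_m$ and $W$ are formed with $n=n(y)$ and $m=m(\eta)$.

\begin{thm}\label{blowup}
Let $F=F_\al$ be a uniformly bounded family of operators, and let $h$ be a continuous function on
$\p\La\times\p\Om\times[0,1]$. Suppose that for almost every $(y,\eta)\in\p\La\times\p\Om$ and every
$\theta\in(0,1)$, with $U=U_{y,\eta,\al^{-\theta}}$,
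\begin{equation}\label{hyp}
U^*QFQ^\perp U\to h(y,\eta,W)\,Q_nP_mQ_n^\perp\quad\text{strongly as }\al\to\infty .
\end{equation}
Then
\[
\lim_{\al\to\infty}\frac{\tr(HF)}{\al^{d-1}\log\al}=\GW_1\Bigl(\frac1{(2\pi)^2}\int_0^1h(\cdot,\cdot,t)\,dt\Bigr).
\]
\end{thm}

\begin{proof}
Multiply \eqref{expansion} by $F$, take the trace, and substitute $r=\al^{-\theta}$:
\[
\tr(HF)=\frac{\al^{d-1}\log\al}{(2\pi)^d}\int_0^1\int_{\p\Om}I_\al(\theta,\eta)\,dS_\eta\,d\theta+O(\al^{d-1}),
\]
where
\[
I_\al(\theta,\eta)=\frac1r\int f_\al(x)\,dx,\qquad
f_\al(x)=i\bigl(QFQ^\perp U_{x,\eta,r}\p_m\gamma,\ U_{x,\eta,r}\gamma\bigr).
\]
The functions $f_\al$ are uniformly bounded and vanish unless $\dist(x,\p\La)<r$. So $|I_\al|\le C$ by
\eqref{cover}.

Since $U_{y+rv,\eta,r}\gamma=U_{y,\eta,r}\gamma_v$, and likewise for $\p_m\gamma$, condition \eqref{hyp}
gives $f_\al(y+rv)\to\Theta(v)$. Here $\Theta$ is the function from Lemma~\ref{model} for
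$h(y,\eta,\cdot)$. By Lemmas~\ref{collar} and~\ref{model}, for every $\theta$ and almost every $\eta$,
\[
I_\al(\theta,\eta)\to\int_{\p\La}\frac{|n(y)\cdot m(\eta)|}{2\pi}\int_0^1h(y,\eta,t)\,dt\,dS_y .
\]
Dominated convergence completes the proof.
\end{proof}

\subsection{Reduction to resolvents}
We treat $T_\al$ and $S_\al$ together. Let $R_0=\int\|a_l\|_{L^\infty}dl$. By \eqref{fourier},
$R_0\le C_0\SN(a)$, and this defines the constant in Theorem~\ref{analytic}. Put
\[
\begin{array}{llll}
A=\op_\al(a),&\sigma=a,&\Sigma=\{z\in\mathbb C:|z|\le R_0\}&\text{for }T_\al,\\[2pt]
A=\re\op_\al(a),&\sigma=\re a,&\Sigma=[-R_0,R_0]&\text{for }S_\al,
\end{array}
\]
and $M=PAP$, $T=QMQ$. Thus $T$ is the operator under study, and $M$ is the same operator for
$\La=\R^d$. The values of $\sigma$ lie in $\Sigma$. For $z\notin\Sigma$ the resolvents of $M$ and $T$
are bounded by $1/\delta$, where $\delta=\dist(z,\Sigma)\le|z|$. By \eqref{product},
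\begin{equation}\label{Asigma}
\|A-\op_\al(\sigma)\|\le C\al^{-1}.
\end{equation}

In both cases there is a complex measure $\mu$ on a bounded subset of $\mathbb C\setminus\Sigma$
such that
\[
g(t)=\int(t-z)^{-1}d\mu(z)\quad(t\in\Sigma),\qquad \int\delta^{-N}d|\mu|(z)<\infty\quad\text{for all }N .
\]
For analytic $g$ this is Cauchy's formula on a circle of radius between $R_0$ and $R$. For smooth $g$
it is the Helffer--Sj\"ostrand formula \cite[Ch.~8]{DS}: the restriction of $g$ to $\Sigma$ has an
extension $\tilde g\in C_0^\infty(\mathbb C)$ with $|\bar\p\tilde g(z)|\le C_N|\im z|^N$ for all $N$,
and $\mu$ has density $\pi^{-1}\bar\p\tilde g$ with respect to area. Subtracting $g(0)=0$, we get
\begin{equation}\label{resolve}
g(t)=\int g_z(t)\,d\mu(z),\qquad g_z(t)=\frac1{t-z}+\frac1z=\frac t{z(t-z)} .
\end{equation}
This formula remains true with $M$ or $T$ in place of $t$. Below, $C_z$ denotes constants of the form
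$C\delta^{-N}$. They are integrable with respect to $|\mu|$.

\subsection{Proof of Theorem~\ref{regular}}
The operator $T$ commutes with $Q$, and $(M-T)Q=Q^\perp MQ$. Since $g_z(T)=Qg_z(T)Q$, the resolvent
identity gives
\begin{equation}\label{Delta}
\Delta_z:=g_z(T)-Qg_z(M)Q=Q(M-z)^{-1}\,Q^\perp MQ\,(T-z)^{-1}.
\end{equation}
The middle factor is
\[
Q^\perp MQ=HA+Q^\perp P[A,Q]-Q^\perp PAP^\perp Q\sim HA .
\]
Indeed, $P[A,Q]\sim0$ by the adjoint of \eqref{comm}. Also $PAP^\perp=-P[A,P]=-[A,P]P^\perp$, and
\eqref{comm} shows that $[A,P]Q\sim0$ if $\La$ is bounded, and that $Q^\perp[A,P]\sim0$ if
$\R^d\setminus\La$ is bounded. By Lemma~\ref{rankone} we conclude that
\begin{equation}\label{dominate}
\|\Delta_z\|_1\le C_z\al^{d-1}\log\al,
\end{equation}
and, for fixed $z$,
\[
\tr\Delta_z=\tr(HF)+O(\al^{d-1}),\qquad F=A(T-z)^{-1}Q(M-z)^{-1}.
\]

Let us verify \eqref{hyp} for this $F$. Let $r=\al^{-\theta}$ with $0<\theta<1$, so that $r\to0$ and
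$\al r\to\infty$. For $U=U_{y,\eta,r}$ we have
\begin{gather*}
U^*QU=\chi_\La(y+rx),\qquad U^*PU=\chi_\Om\bigl(\eta+D/(\al r)\bigr),\\
U^*\op_\al(\sigma)U=\int\sigma_l(y+rx)\,e^{il\cdot\eta}e^{il\cdot D/(\al r)}\,dl .
\end{gather*}
Put $s=\sigma(y,\eta)$. By \eqref{tangent}, \eqref{fourier} and \eqref{Asigma}, for almost every
$(y,\eta)\in\p\La\times\p\Om$,
\[
U^*QU\to Q_n,\qquad U^*PU\to P_m,\qquad U^*AU\to sI
\]
strongly. Hence $U^*MU\to sP_m$ and $U^*TU\to sW$ strongly. The resolvents at $z$ are uniformly
bounded, so they converge strongly too. Since $(sP_m-z)^{-1}=g_z(s)P_m-z^{-1}I$, we obtain
\eqref{hyp} with
\[
h(y,\eta,t)=\frac{s\,g_z(s)}{st-z}=\frac{g_z(st)-t\,g_z(s)}{t(1-t)} .
\]
The right-hand side is the integrand in the definition of $\GA(g_z;s)$. By Theorem~\ref{blowup},
\[
\lim_{\al\to\infty}\frac{\tr\Delta_z}{\al^{d-1}\log\al}=\GW_1(\GA(g_z;\sigma)).
\]
Now integrate with respect to $\mu$. By \eqref{resolve} and \eqref{dominate}, the operator
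$g(T)-Qg(M)Q=\int\Delta_z\,d\mu(z)$ is trace class, and the limit can be taken under the integral.
Since $|h|\le C_z$, Fubini's theorem gives $\int\GW_1(\GA(g_z;\sigma))\,d\mu(z)=\GW_1(\GA(g;\sigma))$.
\qed

\subsection{Proof of Theorems~\ref{analytic} and~\ref{smooth}}
Let $\La$ be bounded. In view of Theorem~\ref{regular}, it suffices to show that $Qg(M)Q$ is trace
class and that
\begin{equation}\label{weyl}
\tr Qg(M)Q=\al^d\,\GW_0(g(\sigma))+O(\al^{d-1}).
\end{equation}
Put $b=g_z(\sigma)$ and $B=\op_\al(b)$. Since $g_z(0)=0$, the chain rule shows that $b\in\BS$ and
$\SN(b)\le C_z$. From $(M-z)g_z(M)=z^{-1}M$ we get
\[
(M-z)\bigl(g_z(M)-BP\bigr)Q=P\bigl(z^{-1}A-AB+zB\bigr)PQ+(PA+z)P^\perp[B,P]Q .
\]
The symbol $z^{-1}\sigma-\sigma b+zb$ is identically zero. So by \eqref{product} and \eqref{Asigma},
\[
\|z^{-1}A-AB+zB\|\le C_z\al^{-1}.
\]
Moreover, $\|PQ\|_1\le C\al^d$ by Lemma~\ref{shift}, and $\|[B,P]Q\|_1\le C_z\al^{d-1}$ by \eqref{comm}.
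Therefore
\[
\|Qg_z(M)Q-QBPQ\|_1\le C_z\al^{d-1}.
\]
The operator $QBPQ$ is the product of two Hilbert--Schmidt operators with kernels
\[
\Bigl(\frac\al{2\pi}\Bigr)^{d/2}\chi_\La(x)\,e^{i\al x\cdot\xi}\,b(x,\xi)\chi_\Om(\xi)
\qquad\text{and}\qquad
\Bigl(\frac\al{2\pi}\Bigr)^{d/2}\chi_\Om(\xi)\,e^{-i\al x\cdot\xi}\chi_\La(x).
\]
Hence its trace norm is at most $C_z\al^d$, and its trace equals $\al^d\,\GW_0(g_z(\sigma))$.
Integrating with respect to $\mu$ gives \eqref{weyl}. \qed

\end{document}
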